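\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\mint}{\frac1T\int_0^T\!\!}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
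\newtheorem{rem}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\bf\large Time periodic solutions of the Boltzmann equation\\ outside a vibrating body: existence and far field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a hard sphere gas which is at rest at infinity and surrounds a diffusely reflecting body in $\IR^3$. The shape, the surface velocity and the temperature of the body vary periodically in time. For small variations we construct a nonnegative, locally unique time periodic solution of the Boltzmann equation. The body is only of class $C^1$ and need not be convex, the Knudsen number is arbitrary but fixed, and the smallness condition is uniform for high frequencies. The purely oscillatory part of the solution decays exponentially in space. The stationary part approaches equilibrium at the optimal rate $|x|^{-1}$. Its leading term consists of a Landau solution of the incompressible Navier-Stokes equations and a temperature field transported by it.
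\end{abstract}

\section{Introduction}

Let $\Omega_0\subset\IR^3$ be a connected exterior domain with compact boundary of class $C^1$. At time $t\in\IR$ a rarefied gas fills a domain $\Omega(t)$ close to $\Omega_0$. We put $\D=\{(t,x):x\in\Omega(t)\}$ and $\Sigma=\partial\D$. On $\partial\Omega(t)$ let $n$ be the unit normal pointing into the body, and let $u_w$ and $\theta_w$ be the velocity and the temperature of the wall. For a molecular velocity $v\in\IR^3$ set
$$ m=(v-u_w)\cdot n,\qquad \gamma_\pm=\{(t,x,v)\in\Sigma\times\IR^3:\pm m>0\}. $$
The density $F(t,x,v)$ of the gas obeys the Boltzmann equation with diffuse reflection,
\begin{equation}\label{B}
\begin{aligned}
\partial_tF+v\cdot\nabla F&=Q(F,F)&&\text{in }\D\times\IR^3,\\
F&=M_w\int_{m>0}F\,m\dd v&&\text{on }\gamma_-,\\
F&\to\mu&&\text{as }|x|\to\infty,
\end{aligned}
\end{equation}
where $\nabla=\nabla_x$ and
$$ \mu=(2\pi)^{-3/2}e^{-|v|^2/2},\qquad M_w=(2\pi\theta_w^2)^{-1}e^{-|v-u_w|^2/(2\theta_w)}. $$
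The hard sphere collision operator is $Q=Q_+-Q_-$ with
\begin{gather*}
Q_+(F,G)=\int_{\IR^3}\int_{S^2}|(v-v_*)\cdot\omega|\,F(v_*')G(v')\dd\omega\dd v_*,\\
Q_-(F,G)=\Lambda[F]\,G,\qquad \Lambda[F]=\int_{\IR^3}\int_{S^2}|(v-v_*)\cdot\omega|\,F(v_*)\dd\omega\dd v_*,
\end{gather*}
where $v'=v-((v-v_*)\cdot\omega)\omega$ and $v_*'=v+v_*-v'$. Any fixed Knudsen number is reduced to this case by rescaling $t$ and $x$.

\begin{assumption}\label{ass}
Let $T_0>0$ be fixed and $0<T\le T_0$.
\begin{enumerate}
\item[(i)] $\Omega(t)=\phi(t,\Omega_0)$, where $\phi\in C^1(\IR\times\IR^3;\IR^3)$ is $T$-periodic in $t$.
\item[(ii)] The functions $u_w$ and $\theta_w$ are continuous and $T$-periodic on $\Sigma$, and $u_w\cdot n=\partial_t\phi(t,y)\cdot n$ at the point $x=\phi(t,y)$.
\item[(iii)] The number
$$ \eps:=\|\phi-{\rm id}\|_{C^1_b(\IR\times\IR^3)}+\|u_w\|_\infty+\|\theta_w-1\|_\infty $$
is less than $\frac12$. In particular, each $\phi(t,\cdot)$ is a diffeomorphism of $\IR^3$.
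\end{enumerate}
\end{assumption}

This covers rigid vibrations, deformations which change the volume, tangential motion of the surface and periodic heating. We write $F=\mu+\sm f$ and look for $f$ in the case $\ell=1$ of the spaces
\begin{gather*}
X_\ell=\{f:\D\times\IR^3\to\IR:\ f\text{ is $T$-periodic},\ \|f\|_\ell<\infty\},\\
\|f\|_\ell=\esssup\,\jp{x}^\ell w(v)|f(t,x,v)|,\qquad \jp{x}=(1+|x|^2)^{1/2},\quad w(v)=e^{|v|^2/5}.
\end{gather*}
Solutions are understood in the sense of distributions and traces, see Subsect.~\ref{S2.4}. Our first result concerns existence.

\begin{thm}\label{main}
There are constants $\eps_0,\delta_0,C>0$, depending only on $\Omega_0$ and $T_0$, with the following property. If Assumption \ref{ass} holds with $\eps\le\eps_0$, then \eqref{B} has a $T$-periodic solution
$$ F=\mu+\sm f\ge0,\qquad \|f\|_1\le C\eps. $$
It is the only $T$-periodic solution with $\|f\|_1\le\delta_0$.
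\end{thm}

Fix $R_0$ with $\IR^3\setminus\Omega_0\subset B_{R_0-1}$. For $|x|\ge R_0$ we split $f$ into its stationary and its purely oscillatory part,
$$ f_s=\mint f\dd t,\qquad f_\perp=f-f_s. $$
The mean force exerted on the gas and the mean power supplied to it are
\begin{equation}\label{bq}
(b,q)=-\mint\int_{\partial\Omega(t)}\int_{\IR^3}\Big(v,\frac{|v|^2}2\Big)F\,m\dd v\dd S\dd t .
\end{equation}
Let $\eta,\kappa>0$ be the viscosity and the heat conductivity of the gas, see \eqref{transport}, and put $\ee(v)=\frac12(|v|^2-5)$.

\begin{thm}\label{far}
Let $0<\alpha<1$. There are $\eps_\alpha,a,C_\alpha>0$, depending only on $\Omega_0,T_0,\alpha$, such that for $\eps\le\eps_\alpha$ the solution of Theorem \ref{main} satisfies, almost everywhere in $|x|\ge R_0+1$,
\begin{align}
w|f_\perp|&\le C_\alpha\eps\,e^{-a|x|},\label{far1}\\
w\big|f_s-(U\cdot v+\Theta\,\ee)\sm\big|&\le C_\alpha\eps\,|x|^{-1-\alpha}.\label{far2}
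\end{align}
Here $(U,\Theta)$ depends only on $(b,q)$, is homogeneous of degree $-1$, and solves
\begin{equation}\label{NSF}
\begin{aligned}
-\eta\Delta U+\dv(U\otimes U)+\nabla\Pi&=b\,\delta_{x=0},\qquad\dv U=0,\\
-\kappa\Delta\Theta+\tfrac52\dv(\Theta U)&=q\,\delta_{x=0}
\end{aligned}
\end{equation}
in $\IR^3$. In particular, $U$ is the Landau solution with force $b$.
\end{thm}

Thus the rate $|x|^{-1}$ is attained whenever $(b,q)\ne0$. Remark \ref{sharp} gives an example.

\vspace{1ex}
Periodic solutions of the Boltzmann equation in the whole space were studied by Ukai \cite{Ukai} for a periodic source, and by Duan, Ukai, Yang and Zhao \cite{DUYZ} for a periodic force in dimension at least five. The three dimensional problem with a force was solved only recently by Duan and Ni \cite{DN}, who also prove stability. Soft potentials and the Vlasov-Poisson-Boltzmann system are treated in \cite{LLZZ} and \cite{DNY}, again without boundary. In a fixed bounded domain, Duan, Wang and Zhang \cite{DWZ} allow a periodic wall temperature. Duan and Zhang \cite{DZ} consider the one dimensional flow between a fixed and an oscillating plate; see \cite{CDL} for a freely moving plate.

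In exterior domains, Ukai and Asano \cite{UA} constructed steady flows past a fixed obstacle. Ukai, Yang and Zhao \cite{UYZ1,UYZ2} extended this to more general boundary conditions and to a temperature difference, and Esposito, Guo and Marra \cite{EGM} studied the hydrodynamic limit. None of these works covers a periodic flow in an exterior domain, even if the wall is at rest, or a moving wall in more than one space dimension. To our knowledge, \eqref{far2} is new also for time independent data.

For incompressible fluids more is known. Periodic flow outside a moving boundary was constructed by Eiter and Shibata \cite{ES} and by Farwig and Tsuda \cite{FT}. Korolev and \v Sver\'ak \cite{KS} identified the Landau solution as the far field of small steady flows, and Kang, Miura and Tsai \cite{KMT} did so for periodic flows.

{\bf New approach:} We carry the main idea of \cite{FT} over to kinetic theory. In that paper the stationary part is controlled by potential theory in radially weighted spaces, while the oscillatory part is estimated separately and decays faster because its time mean vanishes. The splitting itself is older, see {\em e.g.} \cite{GK}. In the kinetic setting it separates two regimes. The stationary part behaves at infinity like an incompressible flow. The oscillatory part contains the sound waves, and its frequencies stay away from the spectrum of the linearized operator.

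{\bf Difficulties:} First, the decay $|x|^{-1}$ is critical. The solution is not in $L^3(\IR^3)$, and the convolution of the quadratic term with a kernel of size $|x|^{-1}$ diverges. Second, the coordinate transform of \cite{FT} is of no help. It produces first order terms, which cannot be treated as perturbations since solutions may be discontinuous \cite{Kim}. Third, nonnegativity of steady or periodic solutions is usually deduced from their stability, as in \cite{EGKM,DZ}, and no stability theory is at hand here.

{\bf Details of the strategy:}

(1) Formulation. We stay in the moving domain, where the characteristics are straight lines. The linear boundary operator is normalized to be exactly dissipative. The gain term is replaced by its positive part, a variant of a device of Arkeryd and Nouri \cite{AN} which is also used in \cite{EGM}.

(2) The stationary part. One resolvent estimate, in a frequency dependent norm which separates the pressure from the velocity and the temperature, controls all derivatives of the symbol. The kernel has size $|x|^{-1}$ in general and $|x|^{-2}$ on collision terms. This is just enough for the critical decay.

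(3) The oscillatory part. Its symbol is bounded together with each derivative, uniformly for $T\le T_0$.

(4) The wall. We use a space-time version of the $L^2$-$L^\infty$ method of Guo \cite{Guo}. The remaining local $L^2$ norm is removed by velocity averaging, which was applied to steady exterior problems in \cite{UYZ1}. The limit problem is solved from infinity inwards, so no boundary condition has to pass to the limit.

\vspace{1ex}
Sect.~2 collects notation and known facts and reformulates the problem. Sect.~3 and Sect.~4 treat the two parts in the whole space, and Sect.~5 solves the linear problem in $\D$. Theorem \ref{main} is proved in Sect.~6 and Theorem \ref{far} in Sect.~7. Stability of the periodic solution is not addressed.

\section{Preliminaries}

\subsection{Notations}

Constants $C,c>0$ depend only on $\Omega_0$, $T_0$ and on parameters shown as subscripts. Let $\nu=\Lambda[\mu]$. Then $c\jp{v}\le\nu\le C\jp{v}$, and we put $\nu_0=\inf\nu$. For functions of $v$ we write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and the norm of $L^2(\IR^3)$; in pointwise bounds $|\cdot|$ is the absolute value. Let $H_\pm$ be the mutually dual spaces with norms $|f|_\pm=|\nu^{\pm1/2}f|$. Multiplication by $v_j$ is bounded from $H_+$ to $H_-$.

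Functions on $\D\times\IR^3$ are extended by zero when norms are taken. For $T$-periodic $f$ we define
\begin{gather*}
\|f\|_{\HH_\pm}^2=\mint\int_{\IR^3}|f|_\pm^2\dd x\dd t,\qquad
[f]_\pm(y)^2=\mint\int_{B_1(y)}|f|_\pm^2\dd x\dd t,\\
[f]_{\ell,\pm}=\sup_y\,\jp{y}^\ell[f]_\pm(y).
\end{gather*}
Note that $[f]_{\ell,+}\le C_\ell\|f\|_\ell$ and $\|f\|_{\HH_\pm}\le C[f]_{2,\pm}$. Since $T\le T_0$, every $T$-periodic $G\ge0$ satisfies
\begin{equation}\label{time}
\mint G\dd t\le\frac2{T_0}\int_0^{T_0}G\dd t,\qquad \int_{t_0}^{t_0+\rho}G\dd t\le(\rho+T_0)\,\mint G\dd t .
\end{equation}
We fix a smooth function $\chi(x)\in[0,1]$ which vanishes for $|x|\le R_0$ and equals $1$ for $|x|\ge R_0+1$. We also fix a radial $\psi\in C_0^\infty(B_1)$ with $\psi=1$ on $B_{1/2}$. The Fourier multiplier in $x$ with symbol $S(\xi)$ is denoted by $\Op(S)$.

\subsection{Properties of the collision operator}

Put $\Gamma_\pm(f,g)=\mu^{-1/2}Q_\pm(\sm f,\sm g)$ and $\Gamma=\Gamma_+-\Gamma_-$. The linearized operator is $L=\nu-K$ with $K=K_2-K_1$, where
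$$ K_1f=\sm\,\Lambda[\sm f],\qquad K_2f=\Gamma_+(\sm,f)+\Gamma_+(f,\sm). $$
The following facts are classical, see \cite[Chapter 7]{CIP} and \cite[Chapter 3]{Glassey}. The operator $L:H_+\to H_-$ is bounded and symmetric and commutes with orthogonal transformations of $v$. Its kernel is spanned by $\sm$, $v_j\sm$ and $|v|^2\sm$. If $P$ is the orthogonal projection onto the kernel, then
\begin{equation}\label{coerc}
(Lf,f)\ge c|(I-P)f|_+^2,\qquad P\Gamma(f,f)=0 .
\end{equation}
The integral kernels of $K_1$ and $K_2$ are constant multiples of
$$ |v-\tilde v|\,e^{-\frac{|v|^2+|\tilde v|^2}4},\qquad \frac1{|v-\tilde v|}\exp\Big(-\frac{|v-\tilde v|^2}8-\frac{(|v|^2-|\tilde v|^2)^2}{8|v-\tilde v|^2}\Big). $$

\begin{lem}\label{coll}
There is $k_0\in L^1\cap L^2(\IR^3)$ such that, for $i=1,2$,
\begin{equation}\label{K}
|K_if|\le k_0*|f|,\qquad w|K_if|\le k_0*(w|f|)
\end{equation}
pointwise in $v$. Moreover,
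\begin{equation}\label{Gam}
w|\Gamma_\pm(f,g)|\le C\nu\|wf\|_{L^\infty_v}\|wg\|_{L^\infty_v},\qquad |\Gamma(f,g)|_-\le C|f|_+|g|_+ .
\end{equation}
\end{lem}

\begin{proof}
We have
$$ \frac{|v|^2-|\tilde v|^2}5\le\frac1{10}\Big(|v-\tilde v|^2+\frac{(|v|^2-|\tilde v|^2)^2}{|v-\tilde v|^2}\Big). $$
Hence \eqref{K} holds with $k_0(v)=C|v|^{-1}e^{-c|v|^2}$. The first bound in \eqref{Gam} follows from $w(v)\le w(v')w(v_*')$. By the Cauchy-Schwarz inequality,
$$ \Gamma_+(f,g)^2\le\nu\iint|(v-v_*)\cdot\omega|f(v_*')^2g(v')^2\dd\omega\dd v_*, $$
and similarly for $\Gamma_-$. The measure preserving substitution $(v,v_*)\mapsto(v',v_*')$ gives the second bound.
\end{proof}

We split $P=P_0+P_1$. Here $P_0$ projects orthogonally onto the span of $v_1\sm,v_2\sm,v_3\sm,\ee\sm$, and $P_1$ onto the span of the pressure mode $|v|^2\sm$. Parity and the identity $\int v_jv_k\,\ee\mu\dd v=0$ show that
\begin{equation}\label{null}
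P_0v_jP_0=0,\qquad P_1v_jP_1=0 .
\end{equation}
Source terms will be measured by
$$ \tn{g}=[g]_{2,-}+[Pg]_{4,-},\qquad \|g\|_Y=\|\nu^{-1}g\|_1+\tn{g}, $$
and boundary data by $\|r\|_\gamma=\esssup_{\gamma_-}w|r|$.

\subsection{The modified Boltzmann system}

On $\Sigma$ we define
$$ j_\pm=\int_{\pm m>0}\mu|m|\dd v=(2\pi)^{-1/2}+O(\eps),\qquad j=(j_+j_-)^{1/2}, $$
and
$$ J[f]=\int_{m>0}f\sm\,m\dd v,\qquad P_\gamma f=j^{-1}\sm\,J[f]. $$
The geometric mean $j$ is chosen so that, at each point of $\Sigma$,
\begin{equation}\label{diss}
\int_{m<0}(P_\gamma f)^2|m|\dd v=\frac{J[f]^2}{j_+}\le\int_{m>0}f^2m\dd v .
\end{equation}
The boundary condition in \eqref{B} reads
\begin{equation}\label{bc}
f=P_\gamma f+r_1J[f]+r_0,\qquad r_0=\frac{j_+M_w-\mu}{\sm},\quad r_1=\frac{M_w}{\sm}-\frac{\sm}j .
\end{equation}
Both $r_0$ and $r_1$ vanish if $u_w=0$ and $\theta_w=1$. Since $\frac14+\frac15<\frac12$, the mean value theorem gives, for small $\eps$,
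\begin{equation}\label{r}
\|r_0\|_\gamma+\|r_1\|_\gamma\le C\eps .
\end{equation}
In place of the first equation of \eqref{B} we shall solve
\begin{equation}\label{modF}
\partial_tF+v\cdot\nabla F+\Lambda[F]F=\max(Q_+(F,F),0).
\end{equation}
As $Q_+(\mu,\mu)=\nu\mu$, this is equivalent to
\begin{equation}\label{modf}
(\partial_t+v\cdot\nabla+L)f=\Gamma(f,f)+N(f),
\end{equation}
where
$$ N(f)=\max\big(-\nu\sm-\mathcal G(f),0\big),\qquad \mathcal G(f)=K_2f+\Gamma_+(f,f). $$

\subsection{Formulation as Integral Equation}\label{S2.4}

For $\lambda,\zeta\in[0,1]$ and $T$-periodic data with $\|\nu^{-1}g\|_0+\|r\|_\gamma<\infty$ we consider
\begin{equation}\label{lin}
(\partial_t+v\cdot\nabla+\lambda+\nu-\zeta K)f=g\ \text{ in }\D\times\IR^3,\qquad f=P_\gamma f+r\ \text{ on }\gamma_- .
\end{equation}
A solution is a function $f\in X_0$ which satisfies the equation in the sense of distributions and whose traces satisfy the boundary condition.

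We recall why the traces exist. For fixed $v$, the transport operator is the derivative in the constant direction $(1,v)$ on the $C^1$ domain $\D\subset\IR^4$. By Sard's theorem almost no line in this direction is tangent to $\Sigma$, and $f$ is absolutely continuous on almost every segment. So $f$ has traces on $\gamma_\pm$, and they satisfy $w|f|\le\|f\|_0$. Fubini's theorem and the area formula show that moving along segments preserves null sets for the measure $|m|\dd v\dd S\dd t$. They also give Green's formula
\begin{equation}\label{green}
\int_0^T\!\!\int_{\Omega(t)}\int(\partial_t+v\cdot\nabla)G\dd v\dd x\dd t=\int_0^T\!\!\int_{\partial\Omega(t)}\int G\,m\dd v\dd S\dd t
\end{equation}
for $G=\varphi f$ and $G=\varphi f^2$. Here $\varphi$ is a periodic, locally Lipschitz function which, with its derivatives, decays exponentially in $x$ and grows at most polynomially in $v$.

Let $\varphi=\varphi(x)\in[0,1]$. By \eqref{green} and \eqref{diss}, every solution of \eqref{lin} satisfies
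\begin{multline}\label{energy}
\mint\int_{\Omega(t)}\varphi\big(\lambda|f|^2+((\nu-\zeta K)f,f)\big)\dd x\dd t\\
\le\mint\int_{\Omega(t)}\Big(\varphi(g,f)+\frac12((v\cdot\nabla\varphi)f,f)\Big)\dd x\dd t+C\|r\|_\gamma(\|f\|_0+\|r\|_\gamma).
\end{multline}

On $\D\times\IR^3$ and on $\gamma_+$ let $\tau(t,x,v)\in(0,\infty]$ be the first $s>0$ with $(t-s,x-sv)\in\Sigma$. Put
$$ \CI g=\int_0^\tau e^{-(\lambda+\nu)s}g(t-s,x-sv,v)\dd s,\qquad \CT r=e^{-(\lambda+\nu)\tau}r(t-\tau,x-\tau v,v), $$
with $\CT r=0$ if $\tau=\infty$. Then $\|\CI g\|_0\le\|\nu^{-1}g\|_0$ and $\|\CT r\|_0\le\|r\|_\gamma$. Problem \eqref{lin} is equivalent to the following system for $f$ and $\mathcal J=J[f]$:
\begin{equation}\label{int}
\begin{aligned}
f&=\CI(\zeta Kf+g)+\CT(r+j^{-1}\sm\mathcal J),\\
(I-\CB)\mathcal J&=J[\CI(\zeta Kf+g)+\CT r],
\end{aligned}
\end{equation}
where $\CB\mathcal J=J[\CT(j^{-1}\sm\mathcal J)]$.

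\begin{lem}\label{damped}
For small $\eps$ the norm of $\CB$ on $L^\infty(\Sigma)$ is at most $1-c$. In particular, \eqref{lin} is uniquely solvable for $\zeta=0$.
\end{lem}

\begin{proof}
Let $n_0$ be the normal of $\partial\Omega_0$ pointing into the body. Since $\partial\Omega_0$ is compact and of class $C^1$, there is $s_0>0$ such that $y-z\in\Omega_0$ whenever $y\in\partial\Omega_0$, $0<|z|<s_0$ and $z\cdot n_0(y)\ge|z|/2$. Let $x=\phi(t,y)$ and $|v-n_0(y)|\le\frac14$. Then
$$ \phi(t-s,\cdot)^{-1}(x-sv)=y-sv+O(\eps s). $$
For small $\eps$ it follows that $\tau(t,x,v)\ge s_0/2$ and $m\ge\frac12$. Therefore
$$ \int_{m>0}e^{-\nu_0\tau}\mu\,m\dd v\le j_+-c $$
on $\Sigma$. The assertion follows since $j$ and $j_+$ both equal $(2\pi)^{-1/2}+O(\eps)$.
\end{proof}

From now on $\eps$ is so small that Lemma \ref{damped} and \eqref{r} hold.

\section{Analysis of the Stationary Part}

The goal of this section is the following potential estimate in the whole space.

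\begin{prop}\label{stat}
Let $\lambda\in[0,1]$ and let $g=g(x,v)$ satisfy $\tn g<\infty$. Then the equation
$$ (\lambda+v\cdot\nabla+L)h=g\quad\text{in }\IR^3\times\IR^3 $$
has exactly one solution with $[h]_{1,+}<\infty$. It satisfies
$$ [h]_{1,+}\le C\tn g,\qquad (I-P_0)h\in\HH_+, $$
where $C$ is independent of $\lambda$.
\end{prop}

For ${\rm Re}\,z\ge0$ and $\xi\in\IR^3$ let
$$ \CA(z,\xi)=z+iv\cdot\xi+L:H_+\to H_- . $$
We say that a symbol $S(\xi)$, with values in the bounded operators from $H_-$ to a Hilbert space, has {\em order} $-d$ if $\|\partial^\beta S(\xi)\|\le C_\beta|\xi|^{-d-|\beta|}$ for $0<|\xi|\le1$ and all $\beta$.

\begin{lem}\label{symbol}
For $(z,\xi)\ne(0,0)$ the operator $\CA(z,\xi)$ has a bounded inverse $\CR(z,\xi):H_-\to H_+$.

{\rm(i)} If $|z|+|\xi|\ge c_0>0$, then $\|\partial_\xi^\beta\CR(z,\xi)\|\le C_{\beta,c_0}$.

{\rm(ii)} Uniformly in $\lambda\in[0,1]$, the symbol $\CR(\lambda,\cdot)$ has order $-2$, and $\CR(\lambda,\cdot)(I-P)$ has order $-1$.

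{\rm(iii)} The symbol $(I-P_0)\CR(0,\cdot)$ has order $-1$, and $(I-P_0)\CR(0,\cdot)(I-P)$ has order $0$.
\end{lem}

\begin{proof}
Let $\CA f=g$. Write $f_0=P_0f$, $f_1=P_1f$, $f_2=(I-P)f$, and likewise for $g$. By \eqref{coerc},
\begin{equation}\label{d}
\mathfrak d^2:=({\rm Re}\,z)|f|^2+|f_2|_+^2\le C|(g,f)| .
\end{equation}

(i) Put $p=(|z|+|\xi|)^{-1}(z+iv\cdot\xi)Pf$. A product of nonzero polynomials is nonzero. By compactness in finite dimensions we thus have $c|Pf|\le|p|\le C|p|_+\le C|Pf|$. Testing the equation with $p$ gives
$$ (|z|+|\xi|)|Pf|\le C|g|_-+C(1+|z|+|\xi|)|f_2|_+ . $$
Together with \eqref{d} this yields $|f|_+\le C_{c_0}|g|_-$. The same bound holds for the adjoint $\CA(\bar z,-\xi)$, so $\CA$ is invertible. The derivatives are estimated by iterating
\begin{equation}\label{der}
\partial_{\xi_j}\CR=-i\,\CR v_j\CR .
\end{equation}

(ii), (iii) Let $z=\lambda$ and $0<|\xi|\le1$. Put $\varrho=(\lambda+|\xi|^2)^{1/2}\le\sqrt2$ and $\sigma=|\xi|/\varrho\le1$, and define
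$$ |f|_*=\varrho|f_0|+\sigma|f_1|+|f_2|_+,\qquad |g|^*=\varrho^{-1}|g_0|+\sigma^{-1}|g_1|+|g_2|_- . $$
Then $\mathfrak d^2\le C|g|^*|f|_*$. First we test the equation with $(v\cdot\xi)\sm$, which lies in the range of $P_0$. By \eqref{null} the term $iv\cdot\xi f_0$ drops out, and we get
$$ |\xi||f_1|\le C\big(|g_0|+\lambda|f_0|+|\xi||f_2|_+\big). $$
Division by $\varrho$ shows that $\sigma|f_1|\le C(|g|^*+\mathfrak d)$. Next we test with $(v\cdot\xi)f_0$. This function is orthogonal to the range of $P_0$, and its norm is comparable to $|\xi||f_0|$. Hence
$$ |\xi||f_0|\le C\big(|g_1|+|g_2|_-+\lambda|f|+|\xi||f_1|+|f_2|_+\big)\le C(|g|^*+\mathfrak d), $$
where we used $|\xi|\le\sqrt2\,\sigma$. Since also $\lambda^{1/2}|f_0|\le\mathfrak d$, we obtain $|f|_*\le C(|g|^*+\mathfrak d)$, and thus
\begin{equation}\label{star}
|\CR g|_*\le C|g|^* .
\end{equation}

The product of any two of the weights $\varrho,\sigma,1$ is at least $|\xi|/\sqrt2$, except possibly for $\varrho\cdot\varrho$ and $\sigma\cdot\sigma$. These exceptions correspond to the two blocks of $v_j$ which vanish by \eqref{null}. Consequently $|v_jf|^*\le C|\xi|^{-1}|f|_*$ for all $f\in H_+$. Now \eqref{der} and \eqref{star} imply
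$$ |(\partial_\xi^\beta\CR)g|_*\le C_\beta|\xi|^{-|\beta|}|g|^* . $$
It remains to observe that
$$ |f|_+\le C|\xi|^{-1}|f|_*,\qquad |g|^*\le C|\xi|^{-1}|g|_-,\qquad |(I-P)g|^*\le C|g|_-, $$
and that $|(I-P_0)f|_+\le C|f|_*$ if $\lambda=0$, because then $\sigma=1$.
\end{proof}

\begin{lem}\label{mult}
{\rm(i)} If $S$ has order $-d$ with $d\in\{0,1,2\}$, then the kernel of $\Op(\psi S)$ is bounded by $C\jp{x}^{d-3}$.

{\rm(ii)} Let $g=g(x,v)$. If $S$ has order $-2$ and $S(I-P)$ has order $-1$, then
$$ \|\Op(\psi S)g(x)\|\le C\tn g\jp{x}^{-1}. $$
If the orders are $-1$ and $0$, the bound is $C_\alpha\tn g\jp{x}^{-1-\alpha}$ for every $\alpha\in(0,1)$.

{\rm(iii)} Let $S_k(\xi):H_-\to H_+$, $k\in\mathbb Z$, be bounded together with their derivatives up to order $6$, uniformly in $k$ and $\xi\in\IR^3$. Let $\mathcal S$ act as $\Op(S_k)$ on the $k$-th Fourier coefficient in time. Then
$$ \|\mathcal Sg\|_{\HH_+}\le C\|g\|_{\HH_-},\qquad [\mathcal Sg]_{2,+}\le C[g]_{2,-} . $$
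\end{lem}

\begin{proof}
(i) Decompose $\psi S$ into smooth pieces supported where $|\xi|\sim2^{-l}$, $l\ge0$. After integration by parts, the kernel of the $l$-th piece is bounded by $C2^{-l(3-d)}(1+2^{-l}|x|)^{-4}$. Summation gives the claim.

(ii) Write $g=Pg+(I-P)g$ and cover $\IR^3$ by unit balls. By (i) it suffices to use the elementary bounds
\begin{equation}\label{conv}
\begin{aligned}
\jp{\cdot}^{-1}*\jp{\cdot}^{-4}+\jp{\cdot}^{-2}*\jp{\cdot}^{-2}&\le C\jp{\cdot}^{-1},\\
\jp{\cdot}^{-2}*\jp{\cdot}^{-2-\alpha}+\jp{\cdot}^{-3}*\jp{\cdot}^{-2}&\le C_\alpha\jp{\cdot}^{-1-\alpha}.
\end{aligned}
\end{equation}

(iii) The first bound is Plancherel's theorem. Multiplication by $S_k$ is also bounded on $H^6(\IR^3_\xi)$. By translation invariance, $\mathcal S$ is therefore bounded from $\HH_-$ to $\HH_+$ with the weight $\jp{x-y'}^6$, uniformly in $y'$. So the part of $g$ supported in $B_1(y')$ contributes at most $C\jp{y-y'}^{-6}[g]_-(y')$ to $[\mathcal Sg]_+(y)$. Now sum over a lattice of points $y'$.
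\end{proof}

\begin{proof}[Proof of Proposition \ref{stat}]
We have $\hat g\in L^2(\IR^3;H_-)$, and $P\hat g$ is bounded because $Pg$ is integrable. By Lemma \ref{symbol}, $\hat h:=\CR(\lambda,\cdot)\hat g$ is integrable near $\xi=0$ and square integrable elsewhere. Hence
\begin{equation}\label{rep}
h=\Op(\psi\CR)g+\Op((1-\psi)\CR)g
\end{equation}
is a solution. Lemma \ref{mult} (ii), (iii) give $[h]_{1,+}\le C\tn g$. If $\lambda>0$, then $\CR$ is bounded and $h\in\HH_+$. If $\lambda=0$, then
$$ |(I-P_0)\hat h|_+\le C|\xi|^{-1}|P\hat g|+C|\hat g|_- \quad\text{for }|\xi|\le1, $$
and the right-hand side is square integrable. Thus $(I-P_0)h\in\HH_+$ in both cases.

A solution of the homogeneous equation with $[h]_{1,+}<\infty$ is an $H_+$-valued tempered distribution with $\CA(\lambda,\xi)\hat h=0$. As $\CR$ is smooth for $\xi\ne0$, the support of $\hat h$ is contained in $\{0\}$. So $(h,p)$ is a polynomial in $x$ for each $p\in H_-$. It vanishes because its local $L^2$ norms decay.
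\end{proof}

\section{Analysis of the Purely Oscillatory Part}

We now consider $T$-periodic solutions of
\begin{equation}\label{whole}
(\partial_t+v\cdot\nabla+\lambda+L)h=g\quad\text{in }\IR\times\IR^3\times\IR^3,\qquad\lambda\in[0,1].
\end{equation}
If the time mean vanishes, no decay is lost. We call $\varpi=\varpi(x)>0$ an {\em $a$-weight} if it is bounded and Lipschitz with $|\nabla\varpi|\le a\varpi$.

\begin{prop}\label{osc}
Let $h$ solve \eqref{whole}, where $h_s=0$, $[h]_{0,+}<\infty$ and $[g]_{2,-}<\infty$. Then $[h]_{2,+}\le C[g]_{2,-}$. Moreover, there is $a_0>0$ such that
$$ \|\varpi h\|_{\HH_+}\le C\|\varpi g\|_{\HH_-} $$
for every $a_0$-weight $\varpi$.
\end{prop}

\begin{proof}
The Fourier coefficients in time satisfy $\CA(z_k,\xi)\hat h_k=\hat g_k$ with $z_k=\lambda+2\pi ik/T$, and $h_0=0$. For $k\ne0$ we have $|z_k|\ge2\pi/T_0$. By Lemma \ref{symbol} (i), $\hat h_k=\CR(z_k,\cdot)\hat g_k$, and Lemma \ref{mult} (iii) applies. This proves the first estimate, and the second one for $\varpi=1$.

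The function $\varpi h$ has mean zero and solves \eqref{whole} with right-hand side $\varpi g+(v\cdot\nabla\log\varpi)\varpi h$. Hence
$$ \|\varpi h\|_{\HH_+}\le C\|\varpi g\|_{\HH_-}+Ca_0\|\varpi h\|_{\HH_+}. $$
The last term is finite, and it is absorbed if $a_0$ is small.
\end{proof}

Applying Proposition \ref{stat} to $h_s$ and Proposition \ref{osc} to $h_\perp$, we obtain the following.

\begin{cor}\label{both}
If $h$ solves \eqref{whole} with $[h]_{1,+}<\infty$ and $\tn g<\infty$, then $[h]_{1,+}\le C\tn g$ and $(I-P_0)h\in\HH_+$.
\end{cor}

\section{Analysis of the Linear Problem in the Moving Domain}

Put $\mathscr L(g,r)=\|g\|_Y+\|r\|_\gamma$. In this section we prove the following result.

\begin{prop}\label{linear}
There is $\eps_1>0$ such that for $\eps\le\eps_1$ and $\mathscr L(g,r)<\infty$, problem \eqref{lin} with $\lambda=0$, $\zeta=1$ has exactly one solution $f\in X_1$. It satisfies $\|f\|_1\le C\mathscr L(g,r)$.
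\end{prop}

We begin by reducing pointwise bounds to local $L^2$ bounds.

\begin{lem}\label{infty}
There is $a_1>0$ such that every solution $f\in X_0$ of \eqref{lin} satisfies
\begin{equation}\label{inf1}
\|\varpi f\|_0\le C\big([\varpi f]_{0,+}+\|\nu^{-1}\varpi g\|_0+\|\varpi r\|_\gamma\big)
\end{equation}
for all $a_1$-weights $\varpi$, uniformly in $\lambda,\zeta\in[0,1]$. In particular,
\begin{equation}\label{inf2}
\|f\|_\ell\le C\big([f]_{\ell,+}+\|\nu^{-1}g\|_\ell+\|r\|_\gamma\big),\qquad0\le\ell\le2 .
\end{equation}
\end{lem}

\begin{proof}
Let $0\le k\in L^1\cap L^2(\IR^3)$ and $\rho\ge2$. We claim that for all $(t,x)\in\overline\D$
\begin{multline}\label{avg}
\int k(v)w(v)\int_0^\infty e^{-\nu s}|Kf(t-s,x-sv,v)|\dd s\dd v\\
\le\|k\|_{L^1\cap L^2}\Big(\frac C\rho\|f\|_0+C_\rho[f]_{0,+}\Big).
\end{multline}
By \eqref{K} we have $w|Kf|\le C\|f\|_0$. So the regions $|v|>\rho$, $s<1/\rho$ and $s>\rho$ are covered by the first term on the right. In the remaining region we use that, by \eqref{K}, $|Kf(t',y,v)|$ is bounded by $C|f(t',y,\cdot)|_+$. The Cauchy-Schwarz inequality and the substitution $y=x-sv$ bound this part by
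$$ C_\rho\|k\|_{L^2}\Big(\int_{1/\rho}^\rho\int_{|y-x|\le\rho^2}|f(t-s,y,\cdot)|_+^2\,\frac{{\rm d}y\dd s}{s^3}\Big)^{1/2}. $$
Now \eqref{time} proves \eqref{avg}.

Let $\mathcal M=\rho^{-1}\|f\|_0+C_\rho[f]_{0,+}+\|\nu^{-1}g\|_0+\|r\|_\gamma$. Using \eqref{avg} with $k=\sm|m|/w$ and Lemma \ref{damped} in the second equation of \eqref{int}, we get $\|\mathcal J\|_\infty\le C\mathcal M$. The first equation then takes the form
$$ f=\zeta\CI Kf+\tilde f,\qquad \|\tilde f\|_0\le C\mathcal M. $$
We apply $K$ to it and use \eqref{K} and \eqref{avg}, with $k$ a translate of $k_0$. This gives $\|Kf\|_0\le C\mathcal M$, hence $\|f\|_0\le C\mathcal M$. A large $\rho$ yields \eqref{inf1} for $\varpi=1$.

The operator $P_\gamma$ commutes with functions of $x$. Therefore $\varpi f$ solves \eqref{lin} with the data
\begin{equation}\label{conj}
\varpi g+(v\cdot\nabla\log\varpi)\varpi f,\qquad\varpi r .
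\end{equation}
The additional term contributes at most $Ca_1\|\varpi f\|_0$ and is absorbed for small $a_1$. For \eqref{inf2} take $\varpi=(1+\frac{a_1}2\min(|x|,\rho))^\ell$ and let $\rho\to\infty$.
\end{proof}

\begin{lem}\label{pen}
Let $0<\lambda\le1$, $\zeta=1$ and $\|\nu^{-1}g\|_1+\|r\|_\gamma<\infty$. Then \eqref{lin} has a solution in $X_1$.
\end{lem}

\begin{proof}
Let $f\in X_0$ be a solution for some $\zeta\in[0,1]$. Since $\nu-\zeta K=(1-\zeta)\nu+\zeta L$, we have
$$ \lambda|f|^2+((\nu-\zeta K)f,f)\ge c_\lambda|f|_+^2. $$
We use \eqref{energy} with $\varphi=e^{-a|x-y|}$, where $a$ is small compared to $c_\lambda$. Taking the supremum over $y$, we find
$$ [f]_{0,+}^2\le C_\lambda\big(\|\nu^{-1}g\|_0^2+\|r\|_\gamma(\|f\|_0+\|r\|_\gamma)\big). $$
Then Lemma \ref{infty} implies, uniformly in $\zeta$,
\begin{equation}\label{pen1}
\|f\|_0\le C_\lambda\big(\|\nu^{-1}g\|_0+\|r\|_\gamma\big).
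\end{equation}
The problem is solvable for $\zeta=0$ by Lemma \ref{damped}, and $K$ is bounded on $X_0$. By \eqref{pen1} and the contraction principle, solvability in $X_0$ extends in steps of fixed length up to $\zeta=1$.

Finally, apply \eqref{pen1} to $\varpi f$, where $\varpi=1+a\min(|x|,\rho)$ and $a$ is small depending on $\lambda$. In view of \eqref{conj}, $\|\varpi f\|_0$ is bounded independently of $\rho$. Hence $f\in X_1$.
\end{proof}

The next estimate is uniform with respect to both $\lambda$ and the motion of the wall.

\begin{lem}\label{apriori}
There is $\eps_1>0$ such that for $\eps\le\eps_1$, $\lambda\in[0,1]$ and $\zeta=1$, every solution $f\in X_1$ of \eqref{lin} satisfies $\|f\|_1\le C\mathscr L(g,r)$.
\end{lem}

\begin{proof}
{\em Step 1.} The function $\chi f$ solves \eqref{whole} with right-hand side $\chi g+(v\cdot\nabla\chi)f$. Corollary \ref{both} shows that $(I-P_0)\chi f\in\HH_+$ and, together with \eqref{inf2}, that
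\begin{equation}\label{local}
\|f\|_1\le C\mathscr L(g,r)+C\sup_{|y|\le R_0+2}[f]_+(y).
\end{equation}
Take $\varphi=\varphi_R:=1-\chi(\cdot/R)$ in \eqref{energy}. By \eqref{null}, $|(v_jf,f)|\le C|f|_+|(I-P_0)f|_+$. So for large $R$ the term containing $\nabla\varphi_R$ is at most
\begin{equation}\label{flux}
CR^{-1}R^{1/2}\|f\|_1\|(I-P_0)\chi f\|_{\HH_+}\to0\qquad(R\to\infty).
\end{equation}
Further, $(g,f)=(Pg,f)+(g,(I-P)f)$. The integral of the first term is bounded by $C[Pg]_{4,-}\|f\|_1$, and the second term is handled by \eqref{coerc} and Young's inequality. We arrive at
\begin{equation}\label{micro}
\|(I-P)f\|_{\HH_+}^2\le C\mathscr L(g,r)\big(\mathscr L(g,r)+\|f\|_1\big).
\end{equation}

{\em Step 2.} Let $f=Pf$ solve $(\partial_t+v\cdot\nabla+\lambda)f=0$ in $\IR\times\Omega_0\times\IR^3$, with $\lambda\ge0$ and $w|f|\le C\jp{x}^{-1}$. We show that $f=0$; periodicity is not needed. If the segment from $x$ to $x-sv$ lies in $\Omega_0$, then
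$$ f(t,x,v)=e^{-\lambda s}f(t-s,x-sv,v) $$
almost everywhere. Since $f/\sm$ is a polynomial in $v$, it vanishes identically in $v$ as soon as it vanishes on an open set of velocities.

Let $\mathcal O\subset\Omega_0$ be the largest open set such that $f=0$ a.e.\ on $\IR\times\mathcal O\times\IR^3$. If $x_1>R_0$ and $v_1<0$, we may let $s\to\infty$. So $\mathcal O$ contains a half space. If a ball $B\subset\Omega_0$ meets $\mathcal O$, we take $s=1$ and see that $f(t,x,v)=0$ for $x\in B$ and $x-v\in B\cap\mathcal O$. Hence $B\subset\mathcal O$. As $\Omega_0$ is connected, $\mathcal O=\Omega_0$.

{\em Step 3.} Suppose the lemma is false. Then there are walls with $\eps_k\to0$ and periods $T_k\le T_0$, numbers $\lambda_k\to\lambda$, and solutions $f^k$ such that
$$ \|f^k\|_1=1,\qquad\mathscr L(g^k,r^k)\to0 . $$
Each compact subset of $\IR\times\Omega_0$ lies in the $k$-th domain for large $k$. On such a set, $f^k$ and $(\partial_t+v\cdot\nabla)f^k$ are bounded in $L^2_{t,x,v}$.

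We use the averaging lemma \cite{GLPS}: if $h$ and $(\partial_t+v\cdot\nabla)h$ are bounded in $L^2(\IR^7)$, then $\int hp\dd v$ is bounded in $H^{1/2}(\IR^4)$ for each bounded $p(v)$ of compact support. After a cut-off in $(t,x)$, and since $w|f^k|\le1$, it shows that $Pf^k$ is relatively compact in $L^2_{\rm loc}(\IR\times\Omega_0;H_+)$. By \eqref{micro} and \eqref{time}, $(I-P)f^k\to0$ in this space. Hence a subsequence of $f^k$ converges there to a function as in Step 2, that is, to $0$.

The $f^k$ are uniformly bounded and vanish at points of the reference body which have distance greater than $\eps_k$ from the null set $\partial\Omega_0$. Therefore
$$ \int_0^{T_0}\!\!\int_{B_{R_0+3}}|f^k|_+^2\dd x\dd t\to0. $$
Now \eqref{time} and \eqref{local} give $\|f^k\|_1\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Uniqueness and the estimate follow from Lemma \ref{apriori}. The solutions $f^\lambda$ of Lemma \ref{pen} are bounded in $X_1$ uniformly in $\lambda$. Along a sequence $\lambda\to0$, the functions $wf^\lambda$ and their traces converge weakly-$*$ in $L^\infty$. The operators $K$ and $P_\gamma$ are continuous for this convergence. Formula \eqref{green} with test functions $\varphi$ identifies the limit of the traces with the trace of the limit. So the limit solves \eqref{lin} with $\lambda=0$.
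\end{proof}

\section{Nonlinear Estimates}

The term $N(f)$ is neither quadratic nor orthogonal to the kernel of $L$. It is small, and decays fast, because it is supported at large velocities.

\begin{prop}\label{nonlin}
Let $\delta>0$ be small and $\|f\|_1,\|\tilde f\|_1\le\delta$. Then
\begin{align*}
\|\Gamma(f,f)-\Gamma(\tilde f,\tilde f)\|_Y&\le C\delta\|f-\tilde f\|_1,\\
\|N(f)-N(\tilde f)\|_Y&\le C|\log\delta|^{-1/2}\|f-\tilde f\|_1 .
\end{align*}
\end{prop}

\begin{proof}
The first estimate follows from \eqref{Gam} and $P\Gamma(f,f)=P\Gamma(\tilde f,\tilde f)=0$. By Lemma \ref{coll}, $|\mathcal G(f)|\le C\delta\nu w^{-1}\jp{x}^{-1}$, and $w\sm$ is a constant multiple of $e^{-|v|^2/20}$. Hence $N(f)$ and $N(\tilde f)$ vanish outside the set
$$ Z=\{(x,v):e^{-|v|^2/20}\le C\delta\jp{x}^{-1}\}. $$
Consequently,
$$ |N(f)-N(\tilde f)|\le1_Z|\mathcal G(f)-\mathcal G(\tilde f)|\le C\,1_Z(1+\delta\nu)w^{-1}\jp{x}^{-1}\|f-\tilde f\|_1 . $$
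On $Z$ we have $\nu\ge c|\log\delta|^{1/2}$, which gives the bound for $\|\nu^{-1}(N(f)-N(\tilde f))\|_1$. On $Z$ we also have
$$ w^{-1}=e^{-4|v|^2/20}\le C\delta^3\jp{x}^{-3}e^{-|v|^2/20}. $$
Thus $[N(f)-N(\tilde f)]_{4,-}\le C\delta^3\|f-\tilde f\|_1$, which controls the norm $\tn{\cdot}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{r}, every solution $h\in X_1$ of a linear problem satisfies $\|r_1J[h]\|_\gamma\le C\eps\|h\|_1$. A Neumann series in the boundary datum therefore shows that, for small $\eps$, Proposition \ref{linear} remains true with $P_\gamma$ replaced by $P_\gamma+r_1J$. For $f\in X_1$ let $\Phi(f)$ be the solution of this linear problem with the data
$$ g=\Gamma(f,f)+N(f),\qquad r=r_0 . $$
By Proposition \ref{nonlin} we can fix $\delta_0$ such that $\Phi$ has Lipschitz constant at most $\frac12$ on the ball $\|f\|_1\le\delta_0$. Since $N(0)=0$, we have $\|\Phi(0)\|_1\le C\eps$. So for small $\eps$ the map $\Phi$ has a fixed point $f$ with $\|f\|_1\le2C\eps\le\delta_0$. It solves \eqref{modf} and \eqref{bc}.

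Let $F=\mu+\sm f$. For small $\eps$ we have
$$ \Lambda[F]\ge\nu/2,\qquad F=M_w(j_++J[f])\ge0\quad\text{on }\gamma_- . $$
We integrate \eqref{modF} backwards along characteristics. The right-hand side is nonnegative. If $\tau<\infty$, the boundary term is nonnegative. If $\tau=\infty$, there is no such term, because $F$ is bounded and $\Lambda[F]\ge\nu_0/2$. Hence $F\ge0$. It follows that $Q_+(F,F)\ge0$, so $N(f)=0$ and $F$ solves \eqref{B}.

Any periodic solution of \eqref{B} with $\|f\|_1\le\delta_0$ is a fixed point of the map obtained from $\Phi$ by omitting $N$. This map has Lipschitz constant at most $\frac12$ as well, which proves uniqueness.
\end{proof}

\section{Analysis of the Far Field}

In this section constants may depend on $\alpha$. The functions
$$ A=\big(v\otimes v-\tfrac13|v|^2I\big)\sm,\qquad B=v\,\ee\sm $$
are orthogonal to the kernel of $L$. Let $\tilde A,\tilde B\in H_+$ be the solutions of $L\tilde A=A$ and $L\tilde B=B$ which are orthogonal to this kernel. By the symmetry of $L$, the function $\tilde A$ is even, $\tilde B$ is odd, and
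\begin{equation}\label{transport}
(\tilde A_{ij},A_{kl})=\eta\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad(\tilde B_i,B_j)=\kappa\delta_{ij}
\end{equation}
with $\eta,\kappa>0$.

Let $h_0=(u\cdot v+\theta\ee)\sm$. Expanding $Q(M,M)=0$ for $M=\mu\exp(sh_0/\sm)$ to second order in $s$ gives $\Gamma(h_0,h_0)=\frac12L(h_0^2/\sm)$. A computation of Gaussian moments, as in \cite{BGL}, then yields
\begin{equation}\label{quad}
(\Gamma(h_0,h_0),\tilde A)=u\otimes u-\tfrac13|u|^2I,\qquad(\Gamma(h_0,h_0),\tilde B)=\tfrac52\theta u .
\end{equation}
Let $\mathbb P(\xi)=I-\xi\otimes\xi/|\xi|^2$.

\begin{lem}\label{expand}
For $g\in H_-$ write $P_0\CR(0,\xi)g=(\hat u\cdot v+\hat\theta\ee)\sm$. Then
\begin{align*}
\hat u&=\frac{\mathbb P(\xi)\big((g,v\sm)-i(g,\tilde A)\xi\big)}{\eta|\xi|^2}+S_1(\xi)g,\\
\hat\theta&=\frac{(g,\ee\sm)-i(g,\tilde B)\cdot\xi}{\kappa|\xi|^2}+S_2(\xi)g,
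\end{align*}
where $S_1,S_2$ have order $-1$ and $S_1(I-P),S_2(I-P)$ have order $0$.
\end{lem}

\begin{proof}
Let $f=\CR(0,\xi)g$ and $f'=(I-P_0)f$. Testing $iv\cdot\xi f+Lf=g$ with $\sm$, $v\sm$ and $\ee\sm$ gives
$$ i\xi\cdot\hat u=(g,\sm),\qquad i\,\mathbb P(\xi)(f,A)\xi=\mathbb P(\xi)(g,v\sm),\qquad i(f,B)\cdot\xi=(g,\ee\sm). $$
Testing with $\tilde A$ and $\tilde B$ and using \eqref{transport}, we get
\begin{align*}
(f,A)&=(g,\tilde A)-i\eta\big(\xi\otimes\hat u+\hat u\otimes\xi-\tfrac23(\xi\cdot\hat u)I\big)-i((v\cdot\xi)f',\tilde A),\\
(f,B)&=(g,\tilde B)-i\kappa\hat\theta\,\xi-i((v\cdot\xi)f',\tilde B).
\end{align*}
Insert these identities into the previous ones and solve for $\mathbb P\hat u$ and $\hat\theta$. Apart from the main terms, there remain only $f'$ multiplied by smooth symbols homogeneous of degree $0$, and the longitudinal part $-i\xi|\xi|^{-2}(g,\sm)$ of $\hat u$. The former have the stated orders by Lemma \ref{symbol} (iii). The latter has order $-1$ and vanishes if $Pg=0$.
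\end{proof}

\begin{proof}[Proof of Theorem \ref{far}]
{\em Step 1: The oscillatory part.} The function $h=\chi f_\perp$ solves \eqref{whole} with $\lambda=0$ and
$$ g=\Gamma(f_s,h)+\Gamma(h,f_s)+\Gamma(f_\perp,h)_\perp+(v\cdot\nabla\chi)f_\perp . $$
Let $a=\min(a_0,a_1)$ and $\varpi=\exp(a\min(|x|,\rho))$. By \eqref{Gam},
$$ \|\varpi g\|_{\HH_-}\le C\eps(\|\varpi h\|_{\HH_+}+1),\qquad\|\nu^{-1}\varpi g\|_0\le C\eps(\|\varpi h\|_0+1). $$
For small $\eps$, Proposition \ref{osc} gives $\|\varpi h\|_{\HH_+}\le C\eps$. Since $h$ vanishes near $\Sigma$, it also solves \eqref{lin} with $r=0$, and \eqref{inf1} gives $\|\varpi h\|_0\le C\eps$. Letting $\rho\to\infty$ proves \eqref{far1}.

{\em Step 2: The equation for the stationary part.} From now on let $h=\chi f_s$. Then $(v\cdot\nabla+L)h=g$, where
$$ g=\Gamma(h,h)+(\chi-\chi^2)\Gamma(f_s,f_s)+\chi\Gamma(f_\perp,f_\perp)_s+(v\cdot\nabla\chi)f_s . $$
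By Step 1, the last three terms are bounded by $C\eps\nu w^{-1}e^{-a|x|}$. Moreover, $Pg=P((v\cdot\nabla\chi)f_s)$ has compact support. In particular, $\tn g\le C\eps$.

Apply \eqref{green} to $(1-\chi)F$ multiplied by $1$, $v$ and $|v|^2/2$. The collision term drops out. The part $\mu$ of $F$ does not contribute to the volume integral, since $\int\nabla\chi\dd x=0$. The mass flux $\int Fm\dd v$ vanishes on $\Sigma$, since $\int_{m<0}M_w|m|\dd v=1$. Comparing with \eqref{bq}, we find that
\begin{equation}\label{moments}
g^\flat:=\big((g,v\sm),(g,\ee\sm)\big)\quad\text{satisfies}\quad\int_{\IR^3}g^\flat\dd x=(b,q)=O(\eps).
\end{equation}

By Proposition \ref{stat}, $h$ is given by \eqref{rep} with $\lambda=0$. Put
$$ h_0=P_0\Op(\psi\CR)g=(u\cdot v+\theta\ee)\sm,\qquad W=(u,\theta). $$
Lemmas \ref{symbol} and \ref{mult} imply
\begin{equation}\label{h0}
|W(x)|\le C\eps\jp{x}^{-1},\qquad[h-h_0]_{1+\alpha,+}\le C\eps .
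\end{equation}
Hence, by \eqref{Gam},
\begin{equation}\label{g0}
[g-\Gamma(h_0,h_0)]_{2+\alpha,-}\le C\eps .
\end{equation}

{\em Step 3: Reduction to the fluid system.} Let $E(x)$ be the $4\times4$ kernel with symbol ${\rm diag}(\mathbb P(\xi)/\eta,1/\kappa)|\xi|^{-2}$. It consists of the fundamental solutions of the Stokes and the Laplace equation and is homogeneous of degree $-1$. For $W=(u,\theta)$ and $W'=(u',\theta')$ define
$$ \CN(W,W')=-E*\dv\big(u\otimes u',\tfrac52\theta u'\big), $$
with the derivative placed on $E$. Let $E^\psi=\Op(\psi)E$. This kernel is smooth with $|\nabla E^\psi|\le C\jp{x}^{-2}$, and $E-E^\psi$ decays rapidly at infinity together with its gradient.

We insert $\hat g$ into Lemma \ref{expand} and multiply by $\psi$. The resulting terms are estimated as follows.
\begin{itemize}
\item The terms with $S_1,S_2$ are $O(\eps\jp{x}^{-1-\alpha})$ by Lemma \ref{mult} (ii).
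\item By \eqref{moments} and the compact support of $g^\flat$, we have $E^\psi*g^\flat=E^\psi(b,q)+O(\eps\jp{x}^{-2})$.
\item In the terms with $\tilde A,\tilde B$ we may replace $g$ by $\Gamma(h_0,h_0)$. By \eqref{g0} and \eqref{conv}, the error is $O(\eps\jp{x}^{-1-\alpha})$. Then \eqref{quad} applies, and the multiple of $I$ drops out because $\mathbb P(\xi)\xi=0$.
\item Replacing $E^\psi$ by $E$ causes an error $O(\eps|x|^{-1}\jp{x}^{-1})$.
\end{itemize}
Altogether,
\begin{equation}\label{W}
W=E(b,q)+\CN(W,W)+W_{\rm r},\qquad|W_{\rm r}(x)|\le C\eps|x|^{-1}\jp{x}^{-\alpha}.
\end{equation}

{\em Step 4: Comparison with the homogeneous profile.} This step follows the idea of \cite{KS}. Let $\|W\|_{(\sigma)}=\sup|x|^{1+\sigma}|W(x)|$. For $0\le\sigma<1$ we have $|\cdot|^{-2}*|\cdot|^{-2-\sigma}=C_\sigma|\cdot|^{-1-\sigma}$, and so
\begin{equation}\label{bil}
\|\CN(W,W')\|_{(\sigma)}+\|\CN(W',W)\|_{(\sigma)}\le C_\sigma\|W\|_{(0)}\|W'\|_{(\sigma)} .
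\end{equation}
By the contraction principle, the equation $W_*=E(b,q)+\CN(W_*,W_*)$ has a unique small solution $W_*=(U,\Theta)$, and $\|W_*\|_{(0)}\le C\eps$. It solves \eqref{NSF}. By uniqueness and scaling it is homogeneous of degree $-1$. Interior estimates for the Stokes and Laplace equations show that it is smooth for $x\ne0$, with $|\nabla W_*|\le C\eps|x|^{-2}$. By the theorem of \v Sver\'ak \cite{Sverak}, a smooth solution of the steady Navier-Stokes equations in $\IR^3\setminus\{0\}$ which is homogeneous of degree $-1$ is a Landau solution or zero. This identifies $U$.

The difference $V=W-W_*$ satisfies $\|V\|_{(0)}<\infty$ and
$$ V=\CN(V,W)+\CN(W_*,V)+W_{\rm r}. $$
For small $\eps$, \eqref{bil} shows that the linear operator on the right has norm at most $\frac12$ for both $\sigma=0$ and $\sigma=\alpha$. So $V$ equals its Neumann series, and this series converges in both norms. Thus $\|V\|_{(\alpha)}\le C\eps$.

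Finally, let $f_*=(U\cdot v+\Theta\ee)\sm$ and $\tilde h=\chi(f_s-f_*)$. The bound on $V$ and \eqref{h0} give $[\tilde h]_{1+\alpha,+}\le C\eps$. Since $Lf_*=0$, the function $\tilde h$ solves \eqref{lin} with $\lambda=0$, $\zeta=1$, $r=0$ and the source
$$ \tilde g=g-v\cdot\nabla(\chi f_*),\qquad \|\nu^{-1}\tilde g\|_2\le C\eps. $$
Now \eqref{inf2} with $\ell=1+\alpha$ yields \eqref{far2}.
\end{proof}

\begin{rem}\label{sharp}
The case $(b,q)\ne0$ occurs for every body. Take $\phi={\rm id}$, $u_w=0$ and $\theta_w=1+\eps$; by uniqueness the solution is then independent of $t$. We have $r_0=\eps r^1+O(\eps^2)$ with $r^1=\frac12(|v|^2-4)\sm$. Hence $f=\eps f^1+O(\eps^2)$ in $X_1$, where $f^1$ is the solution of Proposition \ref{linear} for the data $(0,r^1)$. By \eqref{moments},
$$ q=\eps q^1+O(\eps^2),\qquad q^1=\int((v\cdot\nabla\chi)f^1,\ee\sm)\dd x. $$
By the conservation laws, $\chi$ may be replaced here by $1-\varphi_R$.

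A direct computation gives $\ee\sm-P_\gamma(\ee\sm)=r^1$. So $f^1-\ee\sm$ solves \eqref{lin} with zero data. We apply \eqref{energy} to this function with $\varphi=\varphi_R$. By \eqref{null} and \eqref{flux}, the limit $R\to\infty$ gives
$$ \int_{\Omega_0}(Lf^1,f^1)\dd x\le q^1. $$
If the left-hand side were zero, Step 2 in the proof of Lemma \ref{apriori} would give $f^1=0$, contradicting $r^1\ne0$. Thus $q>0$ for small $\eps>0$, and the weight $\jp{x}$ in Theorem \ref{main} cannot be improved.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AN} L. Arkeryd and A. Nouri, The stationary nonlinear Boltzmann equation in a Couette setting with multiple, isolated $L^q$-solutions and hydrodynamic limits, J. Stat. Phys. {\bf 118} (2005), 849--881

\bibitem{BGL} C. Bardos, F. Golse and D. Levermore, Fluid dynamic limits of kinetic equations. I. Formal derivations, J. Stat. Phys. {\bf 63} (1991), 323--344

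\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, The Mathematical Theory of Dilute Gases, Springer, New York 1994

\bibitem{CDL} S. Chang, R. Duan and S. Liu, On a free boundary problem of the Boltzmann equation, arXiv:2607.24053

\bibitem{DN} R. Duan and J. Ni, Three-dimensional time-periodic problem on the Boltzmann equation with external force, arXiv:2604.21339

\bibitem{DNY} R. Duan, J. Ni and T. Yang, Time-periodic solutions of the Vlasov-Poisson-Boltzmann system with a general external force in $\IR^3$, arXiv:2608.05637

\bibitem{DUYZ} R. Duan, S. Ukai, T. Yang and H. Zhao, Optimal decay estimates on the linearized Boltzmann equation with time dependent force and their applications, Comm. Math. Phys. {\bf 277} (2008), 189--236

\bibitem{DWZ} R. Duan, Y. Wang and Z. Zhang, The Boltzmann equation with time-periodic boundary temperature, arXiv:1807.07267

\bibitem{DZ} R. Duan and Z. Zhang, Solutions to a moving boundary problem on the Boltzmann equation, arXiv:1812.04797

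\bibitem{ES} T. Eiter and Y. Shibata, Viscous flow past a translating body with oscillating boundary, J. Math. Soc. Japan {\bf 77}, 103--134; arXiv:2303.09592

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, Comm. Math. Phys. {\bf 323} (2013), 177--239

\bibitem{EGM} R. Esposito, Y. Guo and R. Marra, Hydrodynamic limit of a kinetic gas flow past an obstacle, Comm. Math. Phys. {\bf 364} (2018), 765--823

\bibitem{FT} R. Farwig and K. Tsuda, Time periodic problem of the Navier-Stokes equations in an exterior domain with periodically moving boundary, arXiv:2608.28999

\bibitem{GK} G.P. Galdi and M. Kyed, Time-periodic flow of a viscous liquid past a body, arXiv:1609.09829

\bibitem{Glassey} R.T. Glassey, The Cauchy Problem in Kinetic Theory, SIAM, Philadelphia 1996

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, J. Funct. Anal. {\bf 76} (1988), 110--125

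\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, Arch. Ration. Mech. Anal. {\bf 197} (2010), 713--809

\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, Asymptotics of small exterior Navier-Stokes flows with non-decaying boundary data, Comm. Partial Differential Equations {\bf 37} (2012), 1717--1753

\bibitem{Kim} C. Kim, Formation and propagation of discontinuity for Boltzmann equation in non-convex domains, Comm. Math. Phys. {\bf 308} (2011), 641--701

\bibitem{KS} A. Korolev and V. \v Sver\'ak, On the large-distance asymptotics of steady state solutions of the Navier-Stokes equations in 3D exterior domains, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 28} (2011), 303--313

\bibitem{LLZZ} Y. Lei, S. Liu, J. Zhang and H. Zhao, Time-periodic solutions of the Boltzmann equation with soft potentials in $\IR^3$, arXiv:2607.04618

\bibitem{Sverak} V. \v Sver\'ak, On Landau's solutions of the Navier-Stokes equations, J. Math. Sci. {\bf 179} (2011), 208--228

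\bibitem{Ukai} S. Ukai, Time-periodic solutions of the Boltzmann equation, Discrete Contin. Dyn. Syst. {\bf 14} (2006), 579--596

\bibitem{UA} S. Ukai and K. Asano, Steady solutions of the Boltzmann equation for a gas flow past an obstacle. I. Existence, Arch. Rational Mech. Anal. {\bf 84} (1983), 249--291

\bibitem{UYZ1} S. Ukai, T. Yang and H. Zhao, Stationary solutions to the exterior problems for the Boltzmann equation. I. Existence, Discrete Contin. Dyn. Syst. {\bf 23} (2009), 495--520

\bibitem{UYZ2} S. Ukai, T. Yang and H. Zhao, Exterior problem of Boltzmann equation with temperature difference, Commun. Pure Appl. Anal. {\bf 8} (2009), 473--491

\end{thebibliography}
\end{document}
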